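\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\E{\mathcal E}
\def\SG{\mathcal{SG}}
\def\dom{\mathrm{dom}}
\def\Ent{\mathrm{Ent}}
\def\Len{\mathcal H^1}

\begin{document}

\begin{abstract}
We consider the Dirichlet problem on an arbitrary domain in the Sierpinski Gasket. We prove that harmonic measure is always carried by a set of $\sigma$-finite length and has Hausdorff and packing dimension at most one, although the boundary may have dimension $\log 3/\log 2$. The bound is sharp, and is the analogue of the theorems of Jones and Wolff in the plane. Outside a set of zero length, harmonic measure has the same null sets as length on the cone points of the domain. We also prove that for simple random walk started at a corner of the level $m$ gasket graph, the hitting distribution of any set has entropy at most $m+1$ bits. This answers a question of Benjamini and Shamov.
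\end{abstract}

\title{Harmonic Measure On Arbitrary Domains In The Sierpinski Gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Potential theory on the Sierpinski Gasket goes back to the Brownian motion of Kusuoka \cite{kusuoka}, Goldstein \cite{goldstein} and Barlow and Perkins \cite{bp}, and to the energy form of Kigami \cite{kigami1}. As in Euclidean space, the solution of the Dirichlet problem on a domain is the integral of the boundary data against harmonic measure, which is the exit distribution of Brownian motion.

This measure has been computed one class of domains at a time. Horizontal cuts were treated in \cite{owen} and \cite{gkqs}. Li and Strichartz \cite{li} solved the problem on the half gasket, and proposed it as a step toward general domains. Cao and Qiu \cite{cao} handled further cuts, and Gu and Qiu \cite{gu} expressed harmonic measure by matrix products when the boundary is a graph-directed self-similar set. For uniform domains, Kajino and Murugan \cite{km} estimated it in terms of the Green's function. Here we make no assumption on the domain, and ask which part of the boundary the Dirichlet problem sees.

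In the plane the answer is classical. Makarov \cite{makarov} proved that harmonic measure of a simply connected domain has dimension one. Jones and Wolff \cite{jw} proved that the dimension is at most one for every domain, and Wolff \cite{wolff1} improved this to $\sigma$-finite length. The part that is absolutely continuous with respect to length is rectifiable \cite{seven}. The dimension bound rests on the subharmonicity of $\log|\nabla g|$ for harmonic $g$, and its analogue in $\mathbb R^3$ is false \cite{wolff2}. No such tool is available on the gasket. Nevertheless, Benjamini and Shamov \cite{bs} suggested that the dimension is at most one there too, and posed a precise form of the problem for random walks. We prove both statements.

Let $q_0,q_1,q_2$ be the vertices of an equilateral triangle of side one, let $F_ix=(x+q_i)/2$, and let $\SG$ be the attractor of these maps. A word $w$ of length $|w|$ in the letters $0,1,2$ determines a cell $K_w=F_w\SG$ with corners $F_wq_i$, and $K_w^\circ$ is the cell with its corners removed. The corners of the cells of level $m$ form the vertex set $V_m$ of the graph $\Gamma_m$. An infinite word $\sigma$, with prefixes $\sigma|n$, is an address of the point $\pi(\sigma)\in\bigcap_nK_{\sigma|n}$. We write $[w]$ for the set of infinite words beginning with $w$. Length means the Hausdorff measure $\Len$. Known facts are called \textbf{Proposition}, and can be found in \cite{barlow}, \cite{kigami2}, \cite{kigami3} and \cite{strichartz}. The letter $C$ denotes absolute constants.

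A domain is a nonempty connected open set $\Omega\subsetneq\SG$, and $\omega$ is its harmonic measure with pole $o\in\Omega$. Brownian motion reflects at any point of $V_0$ lying in $\Omega$. Two examples should be kept in mind. If $\Omega$ is the complement of the bottom side and $o=q_0$, then $\omega$ is length on that side \cite{owen}. On the other hand, the union of the sides of all cells is connected, dense and null for the standard measure. A thin connected neighborhood of it is a domain whose boundary has positive standard measure, hence dimension $\log3/\log2$.

In Section \ref{flux}, we describe the Green's function on each cell by its three corner values and three fluxes.

In Section \ref{labels}, we construct our substitute for $\log|\nabla g|$. It is a family of linear functionals of these six numbers which can be passed from a cell to its subcells, however the boundary is placed. When the boundary meets all three subcells, harmonic measure can gain more than one bit of entropy. The functionals show that every such gain is paid for at other scales.

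In Section \ref{moment}, we deduce that there is an absolute $\theta<1$ with
\[
\sum_{|w|=n}\omega(K_w)^\theta\le C\,2^{(1-\theta)n}
\]
for every domain, pole and level. The bottom side attains this order. We also show that $\omega(B(x,r))\ge\lambda(x)r$ for almost every $x$ and all $r\le1$, with $\lambda(x)>0$. Thus even the packing dimension is at most one. This is false in the plane, by an example of Guill\'en-Mola described in the introduction of \cite{gap}.

In Section \ref{cones}, we identify geometrically the part of $\omega$ which has a Poisson kernel with respect to length.

In Section \ref{walks}, we prove the entropy bound requested in \cite[Question 2.3]{bs}, with the constant stated there.

Section \ref{appendix} is an appendix containing the computations for cells in which the boundary meets only one subcell. All the numerical inequalities in the paper can be checked by hand.

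\section{Harmonic Measure and Fluxes} \label{flux}

Fix a nonempty closed set $E\subset\SG$ and a point $o\notin E$. For a domain we take $E=\SG\setminus\Omega$. The energy is
\[
\E(u)=\lim_{m\to\infty}\Big(\frac53\Big)^m\sum_{x\sim_my}(u(x)-u(y))^2,
\]
each edge being counted once. Let $\psi_i$ be the harmonic function on $\SG$ with $\psi_i(q_k)=\delta_{ik}$. Throughout, $\{i,k,l\}=\{0,1,2\}$ whenever the three letters appear together.

\begin{proposition}
Let $\omega$ be the hitting distribution of $E$ for Brownian motion started at $o$. The Green's function $g\in\dom\E$ with pole $o$ is nonnegative, vanishes on $E$, and satisfies
\begin{equation} \label{weak}
\E(g,\varphi)=\varphi(o)-\int\varphi\,d\omega\qquad\text{for all }\varphi\in\dom\E.
\end{equation}
Poles in the same component of $\SG\setminus E$ give measures with the same null sets. If $E\cup\{o\}\subset V_m$, then $\omega$ is the hitting distribution of simple random walk on $\Gamma_m$.
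\end{proposition}

\begin{proposition} \label{green}
Let $G(x,y)$ be the Green's function of $\SG\setminus V_0$. If $\nu$ is a finite measure and $\E(u,\varphi)=-\int\varphi\,d\nu$ for all $\varphi\in\dom\E$ vanishing on $V_0$, then $u=\sum_iu(q_i)\psi_i-\int G(\cdot,y)\,d\nu(y)$. Moreover $0\le G(x,y)\le G(x,x)\le C(3/5)^n$ for $x\in F_k^n\SG$.
\end{proposition}

A word $w$ is \emph{free} if $K_w\cap E=\emptyset$, and \emph{occupied} otherwise. An occupied word is \emph{single}, \emph{double} or \emph{full} according as one, two or three of its children $w0,w1,w2$ are occupied. If $w$ is double and $wi$ is free, then $i$ is the \emph{free index} of $w$. We call $w$ \emph{flat} if it is double and both occupied children are double with the same free index as $w$. When $E$ is a side of $\SG$, every occupied word is flat.

In this section and the next we only consider words with $o\notin K_w^\circ$. Put $\psi_i^w=\psi_i\circ F_w^{-1}$ and
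\[
\gamma_i(w)=\frac73\Big(\frac53\Big)^{|w|}g(F_wq_i),\qquad
\nu_i(w)=\frac37(2\gamma_i-\gamma_k-\gamma_l)+\int_{K_w^\circ}\psi_i^w\,d\omega.
\]
Testing (\ref{weak}) with the harmonic spline at a vertex $q\ne o$ shows that the numbers $\nu$ belonging to $q$, in the cells of a given level that contain $q$, add up to $-\omega(\{q\})$. If $h$ is harmonic on $K_w$, then
\[
\sum_ih(F_wq_i)\nu_i(w)=\E_{K_w}(g,h)+\int_{K_w^\circ}h\,d\omega.
\]
Comparing this with the sum of the same identities for the three children, we find $\nu_i(wi)=\nu_i(w)$. Hence $\nu_i(w)$ is the normal derivative of $g$ at $F_wq_i$ with respect to $K_w$. In particular $\nu_i(w)\le0$ if $F_wq_i\in E$.

We lift $\omega$ to a probability measure $\mu$ on infinite words. Only vertices can have two addresses, and if $F_wq_i\in E$ we give the address $wiii\cdots$ the mass $-\nu_i(w)$. Write $\mu_w=\mu([w])$. The \emph{flux} entering $K_w$ at its $i$-th corner is
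\[
j_i(w)=\nu_i(w)\ \text{ if }F_wq_i\notin E,\qquad j_i(w)=0\ \text{ if }F_wq_i\in E.
\]

\begin{lemma} \label{data}
The numbers $\gamma_i\ge0$ and $j_i$ have the following properties.
\begin{enumerate}[(a)]
\item $j_0+j_1+j_2=\mu_w$. Also $j_i\ge\frac37(2\gamma_i-\gamma_k-\gamma_l)$, with equality if $w$ is free.
\item $j_i(wi)=j_i(w)$ and $\gamma_i(wi)=\frac53\gamma_i(w)$.
\item $j_k(wi)=-j_i(wk)$ and $\gamma_k(wi)=\gamma_i(wk)$ for $i\ne k$.
\item If $w$ is occupied, then $\gamma_i+|j_i|\le C\mu_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the definition of $\mu$,
\begin{equation} \label{jformula}
j_i=\frac37(2\gamma_i-\gamma_k-\gamma_l)+\int_{[w]}\psi_i^w\circ\pi\,d\mu.
\end{equation}
This gives (a), while (b) and (c) follow from the discussion above. For (d) it suffices, by (\ref{jformula}), to bound the $\gamma_i$. If $F_wq_i\in E$, then $\gamma_i=j_i=0$ and (\ref{jformula}) gives $\gamma_k+\gamma_l\le\frac73\mu_w$. If no corner is in $E$, then $E$ contains a point $F_wx$ with $x\in F_k^nF_l\SG$ for some $n\ge1$ and $k\ne l$. The harmonic extension algorithm shows that all three $\psi_i(x)$ are at least $\frac15(3/5)^n$. Since $g(F_wx)=0$, Proposition \ref{green} yields $\frac37\sum_i\gamma_i\psi_i(x)\le C(3/5)^n\mu_w$.
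\end{proof}

\section{Labelings} \label{labels}

A \emph{labeling} $I$ of $w$ assigns to the $i$-th corner an interval $I_i=[a_i,b_i]$, of length $\ell_i=b_i-a_i$. Its value is
\[
\Lambda_w(I)=\sum_i(b_ij_i-\ell_i\gamma_i)=\sum_i\big(a_ij_i+\ell_i(j_i-\gamma_i)\big).
\]
This has the form of the boundary term in the Gauss-Green formula for $g$ and a test function with values $b_i$ and rescaled normal derivatives $\frac73\ell_i$. For an interval $J=[a,b]$ of length $\ell$, put
\[
J^+=[a+\tfrac25\ell,\ b],\qquad J^-=[a,\ a+\tfrac3{10}\ell].
\]
Lemma \ref{data} gives four rules.
\begin{enumerate}[(i)]
\item Translating all three labels by $t$ adds $t\mu_w$ to the value.
\item The label $J$ at corner $i$ of $w$ contributes the same as $J^+$ at corner $i$ of $wi$.
\item If two children receive the same one-point label at their common corner, the two contributions cancel.
\item If $wi$ is free, the label $J$ at corner $i$ of $w$ contributes the same as $J^-$ at corner $i$ of $wk$ together with $J^-$ at corner $i$ of $wl$.
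\end{enumerate}
To see (iv), let $j',\gamma'$ and $j'',\gamma''$ be the data of $wk$ and $wl$ at corner $i$. Then $j_i=j'+j''=\frac37(\frac{10}3\gamma_i-\gamma'-\gamma'')$, so $j_i-\gamma_i=\frac3{10}(j'-\gamma')+\frac3{10}(j''-\gamma'')$.

We fix the constants
\[
A=0.95,\qquad L=0.693<\log2,\qquad H=A+L,\qquad c=0.406,\qquad d=0.256,
\]
\[
\alpha=\tfrac{128}{273}=0.46886\ldots,\quad p=L-\alpha A=0.24757\ldots,\quad \ell_*=\tfrac{15}{14}L=0.7425.
\]
For $z\in\mathbb R^3$ with increasing rearrangement $z_{(0)}\le z_{(1)}\le z_{(2)}$, let
\[
\Phi(z)=\frac{544z_{(0)}+256z_{(1)}+150z_{(2)}}{950}.
\]
This is the minimum of six linear functions, so it is concave, and it is increasing. A \emph{profile} is a vector $z$ with $\Phi(z)=c$ and $z_{(2)}-z_{(0)}\le A$. The increasing profiles form the triangle with vertices
\begin{equation} \label{vertices}
(c,c,c),\qquad(d,d,d+A),\qquad(0,A,A).
\end{equation}
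Hence every profile satisfies
\begin{equation} \label{profile}
z_{(0)}\ge0,\qquad z_{(1)}\ge d,\qquad z_{(2)}-A\le\min(z_{(0)},d).
\end{equation}

A labeling is \emph{standard} if its labels lie in $[0,H]$ and have length at most $1$, and there is a profile $z\le(a_0,a_1,a_2)$ such that, with $v=\max(A,z_{(2)})$ and $\beta_i=\max(b_i,v)-A$,
\begin{equation} \label{standard}
\beta_k+\beta_l+\tfrac14\ell_i\le f(a_i)\ \text{ for each }i,\qquad f(a)=\min(3.13a,\ 1.88a+0.32).
\end{equation}
We will use two remarks repeatedly. First, $0\le\beta_i\le L$, so (\ref{standard}) is automatic at a one-point label $\{x\}$ with $x\ge0.9$. Second, if the vector with entries $\min(a_i,A)\ge0$ has $\Phi\ge c$, then a translate of it is a profile below $(a_i)$ with $v=A$.

A labeling is \emph{$i$-straight} if, for some $s\in[0,0.06]$,
\[
I_i\subset[L,H]\qquad\text{and}\qquad I_k,I_l\subset[p+4s,\ p+\ell_*+7s].
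\]
These labels also lie in $[0,H]$ and have length at most $1$. A labeling of an occupied word $w$ is \emph{good} if it is standard, or if it is $i$-straight and $wi$ is the only occupied child of $w$.

An \emph{expansion} of a labeled word $(w,I)$ is a finite set of occupied proper extensions $u$ of $w$, with good labelings $I^u$ and real numbers $t_u$, satisfying two conditions. The sets $[u]$ are disjoint and cover $[w]\cap\pi^{-1}E$, and
\begin{equation} \label{expansion}
\sum_u\big(\Lambda_u(I^u)+t_u\mu_u\big)\le\Lambda_w(I).
\end{equation}
Its \emph{depth} is $\max_u(|u|-|w|)$ and its \emph{weight} is
\[
W=\sum_u2^{|w|-|u|}e^{-t_u}.
\]
Expansions can be composed by adding the numbers $t$. Our goal is to find expansions of weight at most one.

\begin{lemma} \label{double}
A standard labeling of a double word has an expansion into standard labelings of its two occupied children, with $t_u=0$ and hence $W=1$.
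\end{lemma}

\begin{proof}
Suppose the free index is $0$. Label $w1$ by $(I_0^-,I_1^+,\{v\})$ and $w2$ by $(I_0^-,\{v\},I_2^+)$. By rules (ii)--(iv), equality holds in (\ref{expansion}). The profile $z$ of $I$ lies below the left endpoints of both new labelings. No $\beta_i$ has increased, and at the two inherited labels the left endpoint has not decreased and the length has not increased. Thus (\ref{standard}) persists with the same $z$ and $v$.
\end{proof}

\begin{lemma} \label{full}
Let $w$ be full, with labels in $[0,H]$. Suppose there is a profile $z$ with $z_i\le a_i+\ell_i/3$ for each $i$. Then there is an expansion into standard labelings of the three children, with $0\le t_u\le1$ and $W\le0.9999$.
\end{lemma}

\begin{proof}
We may assume $z_0\le z_1\le z_2$. Give $wi$ the label $I_i^+$ at its outer corner, and for $i<k$ give $wi$ and $wk$ the label $\{z_i+A\}$ at their common corner. The total value is unchanged. Consider the vectors
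\begin{gather*}
y^0=(z_0,\,z_0+A,\,z_0+A),\qquad y^1=(z_1,\,z_0+A,\,z_1+A),\\
y^2=(z_2,\,z_0+A,\,z_1+A),
\end{gather*}
which list $z_i$ and then the two inner labels of $wi$. Each is increasing with oscillation at most $A$. Hence $t_i=\Phi(y^i)-c$ is an affine function of $z$, and $y^i-t_i$ is a profile. At the vertices (\ref{vertices}), the triple $(t_0,t_1,t_2)$ equals
\[
(0.406,0.406,0.406),\qquad(0.256,0.256,0.8),\qquad(0,0.694,0.694),
\]
and $\sum e^{-t_i}$ equals $1.9989\ldots$, $1.9976\ldots$ and $1.9991\ldots$. By convexity $\frac12\sum e^{-t_i}\le0.9999$ for every $z$. Subtracting $t_i$ from the labels of $wi$ gives equality in (\ref{expansion}).

It remains to see that the result is standard, with profile $y^i-t_i$. Let $x=z_i-t_i\ge0$ be the smallest entry of this profile and let $v'$ be its value of $v$. The outer label has left endpoint at least $x+\ell_i/15$ and length $\frac35\ell_i\le1$, and all labels lie in $[0,H]$. At both inner corners $\beta=v'-A\le\min(x,d)$, by (\ref{profile}). So at the outer corner (\ref{standard}) follows from
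\[
2\min(x,d)+0.15\,\ell_i\le f(x+\ell_i/15),
\]
which holds for $0\le\ell_i\le H$. An inner label $\{x'\}$ satisfies $x'\ge x$, and also $x'\ge A-t_i\ge b_i-t_i-A$ because $H\le2A$. So every $\beta$ is at most $x'$, and $2x'\le f(x')$.
\end{proof}

Single words are harder, because flux can cross the two free children and leave the cell. They are treated in the appendix.

\begin{lemma} \label{key}
There is an absolute $\ep>0$ such that every occupied word $w$ with a good labeling has
\begin{enumerate}[(a)]
\item an expansion with $W\le1$ and $|t_u|\le2$, of depth one if $w$ is double or full, and of depth at most two if $w$ is single;
\item an expansion with $W\le1-\ep$, $|t_u|\le6$ and depth at most six, provided $w$ is not flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the combination of Lemmas \ref{double}, \ref{full}, \ref{straight}, \ref{turn} and \ref{branch}. These lemmas give $W\le0.9999$ unless $w$ is double, since $e^L/2<0.9999$.

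For (b), apply (a) in three successive rounds, each time to all the words obtained so far. If some word that we expand is not double, take one from the earliest round. It accounts for at least $\frac14$ of the weight, so $W\le1-\frac14\cdot10^{-4}$.

Otherwise we have only used Lemma \ref{double}, and $z$ and $v$ have stayed fixed. Choose $i$ with $z_i=z_{(0)}$. Since $w$ is not flat, either $w$ or one of its occupied children has free index different from $i$. That word has a child with label $\{v\}$ at corner $i$. In turn, any double word with $\{v\}$ at corner $i$ has a child with $\{v\}$ at corner $i$ and at one other corner. So one of the eight final words has two labels $\{v\}$, and by (\ref{profile}) its third label has left endpoint at least $d$. That label has length at most $0.6$.

Subtract $0.01$ from these three labels. The labeling is still standard, because $\Phi(0.246,0.94,0.94)>c$ and $2d+0.15<f(0.246)$. We may therefore take $t_u=0.01$ for this word, which gives $W=1-\frac18(1-e^{-0.01})$.
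\end{proof}

\section{Dimension Estimate} \label{moment}

Let $N(w)$ be the number of proper prefixes of $w$ which are not flat. An \emph{antichain} is a set of words none of which is a prefix of another. We turn Lemma \ref{key} into a moment estimate. The use of a moment of order less than one to bound the dimension of harmonic measure follows Bourgain \cite{bourgain}.

\begin{theorem} \label{main}
There are absolute constants $\theta\in(0,1)$, $\rho>1$ and $C$ such that for every nonempty closed $E\subset\SG$, every $o\notin E$ and every antichain $\mathcal A$,
\begin{equation} \label{maineq}
\sum_{w\in\mathcal A}\mu_w^\theta\,2^{-(1-\theta)|w|}\rho^{N(w)}\le C.
\end{equation}
In particular $\sum_{|w|=n}\omega(K_w)^\theta\le C\,2^{(1-\theta)n}$ for all $n$.
\end{theorem}

\begin{proof}
Let $\kappa>0$ be small and put $\theta=1/(1+\kappa)$, so that $\kappa\theta=1-\theta$. For an occupied word with a good labeling, $|\Lambda_w|\le C\mu_w$ by Lemma \ref{data}(d). Hence
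\[
Z_w=2^{-(1-\theta)|w|}(\mu_w+\kappa\Lambda_w)^\theta
\]
is within a factor of two of $2^{-(1-\theta)|w|}\mu_w^\theta$.

Take an expansion with $|t_u|\le6$ and put $x_u=\mu_u+\kappa(\Lambda_u+t_u\mu_u)\ge0$. Then $\sum x_u\le\mu_w+\kappa\Lambda_w$ by (\ref{expansion}), and
\[
\mu_u+\kappa\Lambda_u\le x_u\exp(-\kappa t_u+C\kappa^2).
\]
H\"older's inequality gives
\[
\sum_uZ_u\le(e^{C\kappa}W)^{1-\theta}Z_w,
\]
and the factor $e^{C\kappa}$ is absent if all $t_u=0$. Fix $\kappa$ with $e^{C\kappa}(1-\ep)<1$. Then fix $1<\rho<2^{1-\theta}$ with $\rho^6(e^{C\kappa}(1-\ep))^{1-\theta}\le1$. We expand flat words by Lemma \ref{double}, for which $N(u)=N(w)$, and all other words by Lemma \ref{key}(b), for which $N(u)\le N(w)+6$. In both cases
\begin{equation} \label{super}
\sum_u\rho^{N(u)}Z_u\le\rho^{N(w)}Z_w.
\end{equation}

Call $w_0$ a root if it is occupied and is a minimal word with $o\notin K_{w_0}^\circ$. The words with $o\in K_w^\circ$ form a chain. So there are at most three roots of each length, and $\mathcal A$ contains at most one word of the chain, which contributes at most $1$ to (\ref{maineq}). Give each root the standard labeling $(\{c\},\{c\},\{c\})$ and expand indefinitely. Call the roots and the words so obtained marked.

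Replace each unmarked occupied $w\in\mathcal A$ extending a root $w_0$ by its minimal marked extensions $u$. These satisfy $|u|\le|w|+6$, $N(u)\ge N(w)$ and $\mu_w^\theta\le\sum_u\mu_u^\theta$. We obtain an antichain of marked words. By (\ref{super}), the words of $\mathcal A$ extending $w_0$ therefore contribute at most
\[
C\rho^{N(w_0)}Z_{w_0}\le C\big(\rho\,2^{-(1-\theta)}\big)^{|w_0|}.
\]
Summing over the roots proves (\ref{maineq}). The last assertion follows because $\omega(K_w)$ is at most the sum of $\mu_{w'}$ over the at most four cells of the same level that meet $K_w$.
\end{proof}

\begin{theorem}[Dimension Theorem] \label{dimension}
For every domain in $\SG$, every pole and every $\lambda>0$,
\[
\omega\{x:\ \omega(B(x,r))<\lambda r\text{ for some }0<r\le1\}\le C\lambda^{1-\theta}.
\]
Consequently $\omega$ is carried by a set of $\sigma$-finite length whose Hausdorff and packing dimensions are at most one. The value one is attained.
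\end{theorem}

\begin{proof}
Let $\rho_1=\rho^{1/(1-\theta)}$. Apply (\ref{maineq}) to the minimal words $w$ with $2^{|w|}\mu_w<\lambda\rho_1^{N(w)}$. For each of them $\mu_w$ is at most $\lambda^{1-\theta}$ times the corresponding term of the sum, so
\begin{equation} \label{tail}
\mu\big\{\sigma:\ 2^n\mu_{\sigma|n}<\lambda\rho_1^{N(\sigma|n)}\text{ for some }n\big\}\le C\lambda^{1-\theta}.
\end{equation}
If $2^{-n}<r\le2^{1-n}$, then $K_{\sigma|n}\subset B(\pi(\sigma),r)$. This gives the stated inequality.

Let $X_\lambda$ be the set of $x$ with $\omega(B(x,r))\ge\lambda r$ for all $r\le1$. There are at most $1/(\lambda r)$ disjoint balls of radius $r$ centered in $X_\lambda$. Hence $\Len(X_\lambda)\le4/\lambda$, and $X_\lambda$ has upper box dimension at most one. The measure $\omega$ is carried by $\bigcup_kX_{1/k}$. The complement of the bottom side shows that the bound is sharp.
\end{proof}

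\section{Cone Points} \label{cones}

Let $\Omega$ be a domain. We call $x\in\partial\Omega$ a \emph{cone point} if it has an address $\sigma$ such that, for some letter $i$, the cells $K_{(\sigma|n)i}$ lie in $\Omega$ for all large $n$. The letter $i$ then occurs only finitely often in $\sigma$. So $x$ lies on a side of a cell, and the cells $K_{(\sigma|n)i}$ form a chain approaching that side nontangentially. Let $\mathcal C$ be the set of cone points.

\begin{lemma} \label{riesz}
If $B\subset\mathcal C$ is a Borel set with $\Len(B)>0$, then $\omega(B)>0$.
\end{lemma}

\begin{proof}
We adapt the classical sawtooth argument, for which see \cite{gm}. Passing to a subset and permuting the letters, we may assume that $B$ is compact and contains no vertex, and that the cone condition holds on $B$ with $i=0$ for all $n\ge n_0$. By the Lebesgue density theorem we may also assume that $B$ lies in the bottom side $J$ of a cell $K_w$ with $|w|\ge n_0$, and that $|B|>\frac23|J|$, where $|\cdot|$ denotes length.

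For words $u$ in the letters $1,2$, let $y_u=F_{wu}q_0$ and let $J_u$ be the bottom side of $K_{wu}$. The set $K_w\setminus J$ is the binary tree of cells $K_{wu0}$. As in \cite{owen}, the values $(3/10)^{|u|}$ at $y_u$ define the harmonic function equal to $1$ at $y_\emptyset$ and $0$ on $J$. Its rescaled normal derivative at $y_\emptyset$ is $7/3$.

Start Brownian motion at $y_1$ or $y_2$ with equal probability, and stop it on $J\cup\{y_\emptyset\}$. It ends in $J$ with probability $7/10$, and by the symmetry of the tree the endpoint is then uniform. From $y_u$, $u\ne\emptyset$, it reaches $J_u$ before the other two corners of the cell above $y_u$ with probability $\frac73/(\frac73+2)=\frac7{13}$. By the strong Markov property, it therefore visits $y_u$ with probability at most $\frac{13}7\cdot\frac7{10}|J_u|/|J|$.

Sum this over the minimal $u$ with $J_u\cap B=\emptyset$. The probability of ending in $B$ without visiting any of these $y_u$ is at least
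\[
\frac7{10|J|}\Big(|B|-\frac{13}7|J\setminus B|\Big)>0.
\]
Until it ends, such a path stays in cells $K_{wu0}$ with $J_u\cap B\ne\emptyset$, and these lie in $\Omega$. So $B$ has positive harmonic measure from $y_1$ or $y_2$, and hence from $o$.
\end{proof}

\begin{theorem} \label{structure}
For every domain in $\SG$ there is a Borel set $Y$ with $\Len(Y)=0$ such that $\omega$ is carried by $Y\cup\mathcal C$, and $\omega$ and $\Len$ have the same null sets in $\mathcal C\setminus Y$. In particular $\omega$ is singular with respect to length if and only if $\Len(\mathcal C)=0$.
\end{theorem}

\begin{proof}
Let $M(\sigma)=\sup_n2^n\mu_{\sigma|n}$ and $Y=\pi\{M=\infty\}$. The minimal words with $2^{|w|}\mu_w>T$ give a cover of $Y$ with $\sum2^{-|w|}\le1/T$. Hence $\Len(Y)=0$.

By (\ref{tail}), for $\mu$-almost every $\sigma$ with $M(\sigma)<\infty$ the sequence $N(\sigma|n)$ is bounded. Then all long prefixes of $\sigma$ are flat. Consecutive flat prefixes have the same free index, so $\pi(\sigma)\in\mathcal C$. Thus $\omega$ is carried by $Y\cup\mathcal C$.

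Suppose $\Len(B)=0$. A set of diameter at most $2^{-n}$ meets a bounded number of cells of level $n$, so $\pi^{-1}B$ can be covered by sets $[w]$ with $\sum2^{-|w|}$ arbitrarily small. Those meeting $\{M\le T\}$ have $\mu_w\le T2^{-|w|}$. Since $T$ is arbitrary, $\omega(B\setminus Y)=0$. The converse implication is Lemma \ref{riesz}.
\end{proof}

\section{Entropy of Hitting Distributions} \label{walks}

Entropy was introduced into the study of harmonic measure by Carleson \cite{carleson}. Question 2.3 of \cite{bs} asks for a proof that on the gasket graph with $2^{n-1}+1$ vertices on a side, every hitting distribution from the top vertex has entropy at most $n$. That graph is $\Gamma_{n-1}$.

\begin{theorem} \label{entropy}
For every nonempty $S\subset V_m$, the hitting distribution of $S$ for simple random walk on $\Gamma_m$ started at $q_0$ has entropy at most $m+1$ bits.
\end{theorem}

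The bottom side gives $m+2^{-m}$ bits, so it is extremal to within one bit. We do not prove that it is the exact maximizer, as is also suggested in \cite{bs}.

\begin{proof}
We may assume $m\ge1$ and $q_0\notin S$. Take $E=S$ and $o=q_0$, so that $o\notin K_w^\circ$ for every word. Let $\Ent_w$ be the entropy, in natural logarithms, of the law of $\pi(\sigma)$ given $\sigma\in[w]$. We claim that for every occupied word with $h=m-|w|\ge1$ and every good labeling $I$,
\begin{equation} \label{claim}
\mu_w\Ent_w\le\Lambda_w(I)+(h+1)\mu_w\log2.
\end{equation}
Both sides are zero if $\mu_w=0$. The theorem is the case of the empty word with the standard labeling $(\{0\},\{A\},\{A\})$, whose value is zero because $j_1=j_2=0$.

\medskip\noindent\emph{The inductive step.}
Suppose $h\ge3$, or $h=2$ and $w$ is not single. The expansion in Lemma \ref{key}(a) only involves words of length at most $m-1$. We have $\mu_w\Ent_w\le\sum_u\mu_u(\Ent_u+\log(\mu_w/\mu_u))$. By induction and (\ref{expansion}), this is at most the right side of (\ref{claim}) plus
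\[
\sum_u\mu_u\log\frac{2^{|w|-|u|}e^{-t_u}\mu_w}{\mu_u}\le\mu_w\log W\le0.
\]

\medskip\noindent\emph{The case $h=1$.}
Now $S\cap K_w$ consists of $M$ midpoints and $Q$ corners of the cell, with $Q\le2$ if $\mu_w>0$. Rescale the cell to $\SG$. Consider the function equal to $1$ at $q_i$, to $0$ at the other corners and at the $M$ midpoints, and harmonic elsewhere. Let $D_i$, $-C_{ik}$, $-C_{il}$ be its normal derivatives at $q_i$, $q_k$, $q_l$. The mean value equations on $\Gamma_1$ give the following possibilities for $(D_i;C_{ik},C_{il})$, up to interchanging $k$ and $l$:
\[
\begin{array}{ll}
M=0:\ (2;1,1),&M=1:\ (\frac{20}9;\frac59,\frac59)\text{ or }(\frac{26}9;\frac59,\frac19),\\[4pt]
M=2:\ (\frac{10}3;0,0)\text{ or }(\frac{35}{12};\frac5{12},0),\quad&M=3:\ (\frac{10}3;0,0).
\end{array}
\]
On $K_w$, the function $g$ is a nonnegative combination of these functions, over the corners not in $S$. Hence $\Lambda_w(I)/\mu_w$ is at least the minimum over those corners of
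\[
r_i=\frac{D_ia_i+(D_i-\frac73)\ell_i-\sum'C_{ik}b_k}{D_i-\sum'C_{ik}},
\]
where $\sum'$ runs over the other corners not in $S$. If the conditional law charges $P$ points, it suffices to show $r_i\ge-\log(4/P)$. The first three cases only use $0\le a_i\le b_i\le H$ and $\ell_i\le1$.
\begin{enumerate}
\item If $Q=2$, then $P\le3$ and $r_i\ge-\frac16>-\log\frac43$.
\item If $Q\le1$ and $M\ge2$, then $P\le3$ and $r_i\ge-\frac16H>-\log\frac43$.
\item If $Q=M=1$, then $P\le2$ and $r_i\ge-\frac1{15}(1+5H)>-\log2$.
\item If $Q+M=1$, then $P=1$. Let $b$ be the largest $b_k$ in $\sum'$. Then $r_i\ge2a_i-\frac13\ell_i-b$ if $M=0$, and $r_i\ge\min(2a_i-\frac1{10}\ell_i-b,\,-\frac3{10}H)$ if $M=1$.
\end{enumerate}
In case (4) we have $b-A+\frac14\ell_i\le3.13a_i$. For a standard labeling this follows from (\ref{standard}). For a straight one, the point of $S$ is the corner in the occupied child, and it follows from $a_i\ge p$ and $b\le1.42$. Therefore
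\[
2a_i-\tfrac13\ell_i-b\ge\tfrac2{3.13}\big(L+\tfrac14\big)-\tfrac13-H>-1.38>-\log4.
\]

\medskip\noindent\emph{The case $h=2$ with $w$ single.}
Say $w1$ is occupied. If $S\cap K_w=\{F_wq_1\}$, the computation for $M=0$ applies to $w$ and gives $\Lambda_w(I)/\mu_w\ge-\frac13-H>-\log8$. Otherwise $S$ contains a midpoint of $K_{w1}$. Apply Lemmas \ref{step} and \ref{room} with $a_0'=a_2'=0.247$. We get a labeling $I'$ of $w1$ by intervals in $[0.247,H]$ of length at most $1$, with $\Lambda_{w1}(I')\le\Lambda_w(I)+\mu_w\log2$. Cases (1)--(3) apply to $I'$. In case (4) we have $M=1$, and $2(0.247)-\frac1{10}-H>-\log4$. So (\ref{claim}) holds for $(w1,I')$, and hence for $(w,I)$.
\end{proof}

\section{Appendix} \label{appendix}

In this section $w$ is a single word with $o\notin K_w^\circ$. By symmetry we assume that its occupied child is $w1$, and we let $\{i,k\}=\{0,2\}$.

\subsection{Crossing Two Free Cells}

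Put $\eta=\frac8{15}-\alpha=0.06446\ldots$. For a labeling $I$ of $w$, define
\[
\delta=\max(b_1-A,0),\qquad R_i=L+(1+\alpha)a_i-\alpha b_k-\eta\ell_i-\tfrac37\delta.
\]

\begin{lemma} \label{step}
Let $I$ be any labeling of $w$, and let $a_0',a_2'$ satisfy
\begin{equation} \label{cond}
\frac{31a_i'+8a_k'}{39}\le R_i\qquad\text{for }i=0,2.
\end{equation}
Suppose that the numbers
\begin{equation} \label{length}
\ell_i'=\frac{93b_i+24b_k}{299}+\frac{9L+6\delta}{23}-\frac{255a_i'-21a_k'}{598}
\end{equation}
are nonnegative. Label $w1$ by $I_i'=[a_i',a_i'+\ell_i']$ and $I_1'=I_1^++L-\delta$. Then $\Lambda_{w1}(I')\le\Lambda_w(I)+L\mu_w$.
\end{lemma}

\begin{proof}
Use primes for the data of $w1$, and put $e_i'=j_i'-\gamma_i'$. By Lemma \ref{data}(a), at each corner of a free cell $\gamma=\bar\gamma+\frac79j$, where $\bar\gamma$ is the mean of the three values. Writing $\bar\gamma_i$ for this mean in the free child $wi$, we get
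\[
\bar\gamma_i=\gamma_i'+\tfrac79j_i',\qquad j_i=j_i'+\tfrac9{14}(\bar\gamma_i-\bar\gamma_k),\qquad\tfrac53\gamma_i=\bar\gamma_i+\tfrac79j_i.
\]
With the notation $x_\pm=x_0\pm x_2$, these equations give
\[
j_+=j'_+=\frac{15\gamma_++9e'_+}{23},\qquad j'_-=\frac{5\gamma_-+6e'_-}{13},\qquad j_-=\frac{115\gamma_-+21e'_-}{91}.
\]
Substitute them into
\[
\sum_{i=0,2}\Big[(b_i+L)j_i-\ell_i\gamma_i-(a_i'+\tfrac37\delta)j_i'-(\ell_i'-\tfrac37\delta)e_i'\Big].
\]
The coefficient of $e_i'$ vanishes by (\ref{length}). The coefficient of $\gamma_i$ is $\frac{15}{23}\big(R_i-\frac1{39}(31a_i'+8a_k')\big)$. So the sum is nonnegative. By rules (i) and (ii), $\Lambda_w(I)+L\mu_w-\Lambda_{w1}(I')$ equals this sum plus $\delta\big(j_1'+\frac37(\gamma_0'+\gamma_2')\big)$, which is nonnegative by Lemma \ref{data}(a).
\end{proof}

When $b_0,b_1,b_2\in[0,H]$, the first two terms of (\ref{length}) add up to a number between $0.271$ and $1.095$. When $a_0'=a_2'=a'$, the left side of (\ref{cond}) is $a'$ and the last term of (\ref{length}) is $-\frac9{23}a'$.

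\begin{lemma} \label{room}
If $I$ is good, then $I_1'\subset[L,H]$ and $R_i\ge L-\alpha\min(b_k,A)\ge p$. If $I$ is $1$-straight with parameter $s$, then also $R_i\ge p+\frac{12}5s$.
\end{lemma}

\begin{proof}
The right endpoint of $I_1'$ is $\min(b_1,A)+L$. Its left endpoint is at least $a_1+L$ if $\delta=0$, and at least $H-\frac35$ otherwise.

If $I$ is standard, then since $1+\alpha\ge3.13\alpha$, (\ref{standard}) gives
\[
(1+\alpha)a_i\ge\alpha(\beta_k+\beta_1+\tfrac14\ell_i)\ge\alpha\max(b_k-A,0)+\tfrac37\delta+\eta\ell_i,
\]
which is the required bound. If $I$ is straight, then since $p+\ell_*\ge A$ and $\delta\le L$,
\begin{align*}
R_i-\alpha\max(A-b_k,0)&=L+\tfrac{23}{15}a_i-\eta b_i-\alpha\max(b_k,A)-\tfrac37\delta\\
&\ge\tfrac47L+\tfrac{23}{15}(p+4s)-\tfrac8{15}(p+\ell_*+7s)=p+\tfrac{12}5s.
\end{align*}
This gives both bounds.
\end{proof}

\subsection{Expansions of Single Words}

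Let $I$ be a good labeling of $w$. We choose $a_0',a_2'$ according to the way $E$ meets the children of $w1$.

\begin{lemma} \label{straight}
If $w11$ is the only occupied child of $w1$, there is an expansion into a $1$-straight labeling of $w1$, with $t=-L$ and $W=e^L/2$.
\end{lemma}

\begin{proof}
We take $a_0'=a_2'=p+4s'$ with $s'\in[0,0.06]$. Then $\ell_i'\ge0$. We need $R_i\ge p+4s'$, and we need the right endpoints to be at most $p+\ell_*+7s'$. By (\ref{length}) the second requirement is
\begin{equation} \label{top}
\tfrac1{13}(93b_i+24b_k)+6\delta+9(L-p)-23\ell_*\le105s'.
\end{equation}
If $I$ is straight with parameter $s$, take $s'=\frac35s$. The first requirement is Lemma \ref{room}. Since $15L=14\ell_*$, the left side of (\ref{top}) is at most $63s=105s'$.

If $I$ is standard, assume by symmetry that $b_0\le b_2$, and put
\[
4s'=\max(0.23\,\delta+0.273\,b_2+0.071\,b_0-0.497,\ 0).
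\]
Then $s'\le0.06$. Multiplying (\ref{top}) by $\frac4{105}$ and comparing coefficients shows that it holds. If $s'=0$, Lemma \ref{room} finishes the proof. Otherwise let $X_i=\beta_k+\beta_1+\frac14\ell_i$, so that $X_i\le1.88a_i+0.32$. Using $\delta\le\beta_1$, $b_k\le A+\beta_k$ and $b_i=a_i+\ell_i$, we find
\begin{align*}
R_0-p-4s'&\ge1.397a_0+0.2376-0.742X_0\ge0,\\
R_2-p-4s'&\ge1.195a_2+0.429-0.659X_2-0.173\ell_2\\
&\ge0.218-0.044a_2-0.173\ell_2.
\end{align*}
The last expression is positive because $a_2+\ell_2\le H$ and $\ell_2\le1$.
\end{proof}

\begin{lemma} \label{turn}
If the only occupied child of $w1$ is $w10$ or $w12$, there is an expansion into a standard labeling of that word, with $t=-2L$ and $W=e^{2L}/4$.
\end{lemma}

\begin{proof}
By symmetry suppose it is $w12$. Let $\xi=\max(A-b_2,0)\in[0,A]$, and take $a_0'=0.44$ and $a_2'=-0.5+0.2\,\xi$. The left side of (\ref{cond}) is at most $0.2472+0.05\,\xi\le p+\alpha\xi$ for $i=0$, and is negative for $i=2$. So (\ref{cond}) holds by Lemma \ref{room}. From (\ref{length}),
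\[
0\le\ell_0'\le0.9,\qquad0.795-0.4\,\xi\le\ell_2'\le1.324-0.085\,\xi.
\]
Hence $b_0'\le1.34$, $b_2'<A$ and $a_2'+\frac25\ell_2'\ge-0.182$.

Now apply Lemma \ref{step} to $(w1,I')$, with the letters $1$ and $2$ interchanged. This time $\delta=0$. Since $I_1'\subset[L,H]$, the two numbers $R$ are at least
\[
L+0.44(1+\alpha)-\alpha H-0.9\eta>0.51,\qquad L+(1+\alpha)L-1.34\alpha-\eta>1.
\]
So we may take both new left endpoints equal to $0.5$. The two new lengths lie between $0$ and $\frac9{23}(H+L-0.5)<0.72$. The third label lies in $[0.5,H]$ and has length at most $0.8$. With the profile $(c,c,c)$, the left side of (\ref{standard}) is at most $L+0.27+0.2<f(0.5)$. Thus the labeling of $w12$ is standard.
\end{proof}

\begin{lemma} \label{branch}
If $w1$ is double or full, there is an expansion into standard labelings of the occupied children of $w1$, with $|t_u|\le1$ and $W\le e^L/2$.
\end{lemma}

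\begin{proof}
By symmetry assume $b_0\le b_2$, and let $\hat b_i=\min(b_i,A)$. Write $(\hat b_0,\hat b_2)$ as a convex combination of $(0,0)$, $(A,A)$ and $(0,A)$. Let $(a_0',a_2')$ be the same combination of the pairs in the middle column below. The last row replaces the third when $w12$ is free.
\[
\begin{array}{c|c|c}
(\hat b_0,\hat b_2)&(a_0',a_2')&\text{lower bound for }(\ell_0',\ell_2')\\\hline
(0,0)&(0.41,\ 0.41)&(0.11,\ 0.11)\\
(A,A)&(0.247,\ 0.247)&(0.54,\ 0.54)\\
(0,A)&(0.247,\ 0.247)&(0.25,\ 0.47)\\
(0,A)&(0.23,\ 0.31)&(0.26,\ 0.44)
\end{array}
\]
In each row the left side of (\ref{cond}) is at most $L-\alpha\hat b_k$, so (\ref{cond}) holds by Lemma \ref{room}. The last column is (\ref{length}) with $b=\hat b$ and $\delta=0$, rounded down. So the actual lengths are at least the corresponding convex combination of that column. They are at most $1.01$. Hence all labels of $I'$ lie in $[0.23,H]$, and $I_1'\subset[L,H]$. It suffices to expand $(w1,I')$ with weight at most $1$ and $0\le t_u\le1$. Since $\Phi$ is concave and increasing, we may check lower bounds for it one row at a time.

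Suppose $w1$ is full. In the first two rows every entry of the vector $(a_0'+\ell_0'/3,\,L,\,a_2'+\ell_2'/3)$ lies in $[c,A]$. In the third row
\[
\Phi(0.330,\,0.693,\,0.403)>0.4069>c.
\]
So Lemma \ref{full} applies.

Suppose $w1$ is double with free index $l$. As in Lemma \ref{double}, give each occupied child $w1h$ the label $(I_l')^-$ at corner $l$, the label $(I_h')^+$ at corner $h$, and the label $\{A\}$ at its third corner. The total value is unchanged. In every row the three left endpoints dominate a permutation of $(0.247,\,0.435,\,A)$ or of $(0.31,\,0.334,\,A)$, and $\Phi>0.408$ at both. So there is a profile with $v=A$ below the left endpoints.

It remains to check (\ref{standard}). The last row is only used when $l=2$, so $(I_l')^-$ always has left endpoint at least $0.247$. Its length is at most $0.303$, and $L+\frac14(0.303)<f(0.247)$. The label $(I_h')^+$ has left endpoint at least $0.23+0.4\ell_h'$ and length $0.6\ell_h'\le1$, and $L+0.15\ell_h'\le f(0.23+0.4\ell_h')$. Thus both labelings are standard.
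\end{proof}

\end{document}
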